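# Systematic scan Metropolis on the symmetric group without representation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Diaconis and Ram that order $n$ systematic Metropolis scans are necessary and sufficient for sampling the Mallows distribution on $S_n$. The upper bound comes from a Pascal-type inequality between traces in the Iwahori–Hecke algebra. No eigenvalues, characters or tableaux are needed.

## 1. Introduction

How much must one know about a Markov chain in order to say when it is close to stationarity? For a reversible chain, the chance of returning to the start is often enough. Suppose, for example, that each of $n-1$ places holds one of $N$ symbols, and that a pass independently leaves each symbol alone with probability $\theta$ and redraws it uniformly otherwise. The return probability after $m$ passes is $(\theta^m+(1-\theta^m)/N)^{n-1}$. It follows that the chi-square distance after $\ell$ passes is $(1+(N-1)\theta^{2\ell})^{n-1}-1$. This paper shows that a bound of the same shape holds for the systematic scan on permutations, although there the places interact.

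Let $n\ge2$ and let $s_i=(i,i+1)\in S_n$. Write $|w|$ for the length of $w\in S_n$, which is its number of inversions. Fix $0<\theta\le1$ and put
$$q=\theta^{-1},\qquad [k]=1+q+\cdots+q^{k-1},\qquad [k]!=[1][2]\cdots[k].$$
The Mallows distribution is
$$\pi(w)=q^{|w|}/[n]!\,.\tag{1.1}$$
A *Metropolis step* at $s_i$ moves from $w$ to $s_iw$ with probability $1$ if $|s_iw|>|w|$, and with probability $\theta$ if $|s_iw|<|w|$. Otherwise it stays at $w$. A *scan* consists of steps at
$$s_1,s_2,\ldots,s_{n-1},s_{n-1},\ldots,s_2,s_1.$$
Let $K_x^\ell$ be the distribution after $\ell$ scans started at $x$, and write $K_1^\ell$ when $x$ is the identity. The main theorem of Diaconis and Ram [DR, Theorem 1.4] is the following.

**Theorem 1.2.** *If $0<\theta<1$ and $\ell=n/2-(\log n)/(\log\theta)+c$ with $c>0$, then*
$$\|K_1^\ell-\pi\|_{TV}^2\le\left(e^{\theta^{2c+1}}-1\right)+n!\,\theta^{\,n^2/8-n(\log n)/(\log\theta)+n(c+1/4)}.$$
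*If $0<\theta\le1$ is fixed and $\ell\le n/4$, then $\|K_1^\ell-\pi\|_{TV}\to1$ as $n\to\infty$.*

(At $\theta=1$ the first formula for $\ell$ is undefined.) We deduce this from two explicit estimates. The norms are defined in Section 2a.

**Theorem 1.3.** *Let $0<\theta<1$.*

*(a) For every $\ell\ge1$,*
$$4\|K_1^\ell-\pi\|_{TV}^2\le\|K_1^\ell/\pi-1\|_2^2\le\left(1+[n]\,\theta^{2\ell}\right)^{n-1}-1.$$

*(b) For $0\le\ell\le n/2$,*
$$\|K_1^\ell-\pi\|_{TV}\ge1-n!\,\theta^{(\lfloor n/2\rfloor-\ell)^2}.$$

Part (a) gives the upper bound of Theorem 1.2 with the second term deleted and the first divided by $4$.

To prove (a), we attach a number to each interval of positions $\{a,\ldots,b\}$. The number for $\{n\}$ is the return probability, up to normalization. The numbers for the intervals $\{1,\ldots,b\}$ can be written down at once. Sliding an interval one place to the left gives an inequality of the same form as Pascal's rule, and the binomial theorem finishes the proof.

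Section 2 fixes notation and describes earlier work. Section 3 derives the algebraic identities we need from the multiplication rule of the Iwahori–Hecke algebra. Section 4 proves the trace inequality, and Section 5 proves the two theorems.

## 2. Probabilistic background

This section defines the two distances and says which ideas come from elsewhere. Nothing in Section 2b is used in the proofs.

### 2a. Distances to stationarity

For a probability $\mu$ on $S_n$, set
$$\|\mu-\pi\|_{TV}=\max_{A\subseteq S_n}|\mu(A)-\pi(A)|=\frac12\sum_w|\mu(w)-\pi(w)|,$$
and let $\|\cdot\|_2$ be the norm of $L^2(\pi)$. The Cauchy–Schwarz inequality gives
$$4\|\mu-\pi\|_{TV}^2\le\|\mu/\pi-1\|_2^2=\sum_w\frac{\mu(w)^2}{\pi(w)}-1.\tag{2.1}$$

### 2b. Earlier work

Diaconis and Ram [DR] observed that a Metropolis step is multiplication by a generator of the Iwahori–Hecke algebra, and that the sum in (2.1) is then a trace. We keep both observations. They go on to expand the trace in irreducible characters. The eigenvalues come from the central element of Brieskorn–Saito and Deligne and from restriction to $S_{n-1}$, and the weights come from the hook formula for generic degrees. Generic degrees, dimensions and contents are then estimated, and the sum over partitions is bounded in two ranges. Sections 3 and 4 below replace all of these steps.

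Arfaee and Wong [AW] recently sharpened Theorem 1.2. For fixed $\theta<1$ they prove an $L^2$ cutoff at $\frac12(n+\log_qn)$ and a total variation cutoff at $n/2$, with window at most of order $\sqrt n$. Their upper bound uses the same character expansion, with finer estimates of the generic degrees. Their lower bound counts non-inversions after a comparison with the deterministic chain at $\theta=0$. Theorem 1.3 also yields the cutoff at $n/2$, but that result is theirs. Our lower bound is a cruder count of non-inversions which needs no comparison. For the random scan, see Benjamini, Berger, Hoffman and Mossel [BBHM] and Labbé and Lacoin [LL].

The identities in Section 3 are standard, and we prove them for completeness. The elements $X_j$ are Hecke algebra versions [DJ] of the elements of Jucys [Ju] and Murphy [Mu]. Their link with the scan is already used in [DR] and [AW].

The form of Section 4 was suggested by work in the group algebra of $S_n$. Goulden and Jackson [GJ] study the transitive part of a power of a Jucys–Murphy element, and Campion Loth and Rattan [CR] relate it to complete symmetric polynomials in these elements. Lassalle [La] and Féray [Fe] give recursions for the class expansions of such polynomials, the latter by elementary means. The new ingredient here is the inequality of Lemma 4.2.

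## 3. Hecke algebras

This section sets up the algebra and proves two short lemmas. Apart from elementary algebra, the only fact taken on trust is the existence of the algebra itself. Until Section 5c we assume $0<\theta<1$.

### 3a. The Iwahori–Hecke algebra

By [Hu, §7.1], there is an associative real algebra $H$ with basis $\{T_w\}_{w\in S_n}$ and unit $T_{\rm id}=1$ in which the elements $T_i=T_{s_i}$ satisfy
$$T_iT_w=\begin{cases}T_{s_iw},&\text{if }|s_iw|>|w|,\\ \theta T_{s_iw}+(1-\theta)T_w,&\text{if }|s_iw|<|w|.\end{cases}\tag{3.1}$$
(This basis is written $\tilde T_w$ in [DR].) If a probability $\mu$ is identified with $\sum_w\mu(w)T_w$, then left multiplication by $T_i$ performs a Metropolis step at $s_i$.

By (3.1), $T_uT_v=T_{uv}$ whenever $|uv|=|u|+|v|$. In particular $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, and $T_iT_j=T_jT_i$ for $|i-j|\ge2$. Also
$$qT_i^2=1+(q-1)T_i,\tag{3.2}$$
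so $T_i$ is invertible. For $1\le a\le b\le n$ put
$$C_{a,b}=T_{b-1}\cdots T_{a+1}T_a,\qquad C_{a,a}=1.$$
Moving $T_i$ through this product, with one use of $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, gives
$$T_i\,C_{a,b}=C_{a,b}\,T_{i+1}\qquad\text{for }a\le i\le b-2.\tag{3.3}$$

### 3b. Positive traces

Give $H$ the inner product $\langle T_u,T_v\rangle=\delta_{uv}\theta^{|u|}$, and regard each element of $H$ as an operator on $H$ by left multiplication. If $|s_iw|>|w|$, then $T_i$ preserves the span of $T_w$ and $T_{s_iw}$, and
$$\langle T_iT_w,T_{s_iw}\rangle=\theta^{|w|+1}=\langle T_w,T_iT_{s_iw}\rangle.$$
So $T_i$ is self-adjoint. Hence $H$ is closed under taking adjoints, and $T_w^*=T_{w^{-1}}$. Write $A\ge0$ if $A$ is self-adjoint and positive semidefinite. Sums of such elements, and products of commuting ones, are again $\ge0$.

A *positive trace* is a linear map $t\colon H\to\mathbb R$ with $t(AB)=t(BA)$ and $t(A^*A)\ge0$ for all $A,B\in H$. For such a $t$,
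$$t(AE)\ge0\qquad\text{if $A\ge0$ and $E\in H$ is an orthogonal projection.}\tag{3.4}$$
Indeed, $A^{1/2}$ is a polynomial in $A$, so it lies in $H$, and $t(AE)=t(EAE)=t\big((A^{1/2}E)^*(A^{1/2}E)\big)$.

The main example is $\tau(A)=\langle A,1\rangle$, the coefficient of $T_{\rm id}$ in $A$. It is a trace because $\tau(T_uT_v)=\langle T_v,T_{u^{-1}}\rangle$ is symmetric in $u$ and $v$. It is positive because $\tau(A^*A)=\langle A,A\rangle$.

### 3c. Averaging over an interval

Let $W_{a,b}\subseteq S_n$ be the group of permutations of $\{a,\ldots,b\}$, and put
$$P_{a,b}=\frac1{[b-a+1]!}\sum_{w\in W_{a,b}}q^{|w|}T_w.$$
For $a<b$, each $w\in W_{a,b}$ is uniquely $s_{j-1}\cdots s_av$ with $a\le j\le b$ and $v\in W_{a+1,b}$. Here $j=w(a)$ and $|w|=j-a+|v|$. Therefore
$$[b-a+1]\,P_{a,b}=\sum_{j=a}^bq^{j-a}C_{a,j}P_{a+1,b}.\tag{3.5}$$
The same factorization shows by induction that the coefficients of $P_{a,b}$ sum to $1$.

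By (3.1), $T_i$ fixes $T_w+qT_{s_iw}$ whenever $|s_iw|>|w|$. Since $P_{a,b}^*=P_{a,b}$, this gives
$$T_iP_{a,b}=P_{a,b}=P_{a,b}T_i\qquad\text{for }a\le i<b.\tag{3.6}$$
It follows that $P_{a,b}^2=P_{a,b}$ and $P_{a+1,b}P_{a,b}=P_{a,b}=P_{a,b}P_{a+1,b}$. Thus $P_{a,b}$ and $P_{a+1,b}-P_{a,b}$ are orthogonal projections.

The next lemma computes the effect of scanning an interval when all of its positions but one have been averaged.

**Lemma 3.7.** *Let $a<b$, and put $k=b-a$, $C=C_{a,b}$, $P=P_{a+1,b}$ and $Q=P_{a,b}$. Then*
$$P_{a,b-1}=CPC^{-1}\qquad\text{and}\qquad(q^kC^*C-1)P=(q^k-1)Q-(1-\theta)(P-Q).$$

*Proof.* The first identity follows from (3.3). For the second, write $C_j=C_{a,j}$ and let $a\le j<b$. Since $C_{j+1}=T_jC_j$, relation (3.2) gives
$$qC_{j+1}^*C_{j+1}-C_j^*C_j=(q-1)C_j^*C_{j+1}.$$
By (3.3) and (3.6),
$$C_j^*C_{j+1}P=T_a\cdots T_{j-1}C_{j+1}P=C_{j+1}T_{a+1}\cdots T_jP=C_{j+1}P.$$
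Multiply the first display on the right by $q^{j-a}P$ and sum over $j$. The left side telescopes, and (3.5) gives
$$(q^kC^*C-1)P=(1-\theta)\sum_{j=a+1}^bq^{j-a}C_jP=(1-\theta)\big([k+1]Q-P\big).$$
Finally, $(1-\theta)[k+1]=(q^k-1)+(1-\theta)$. ∎

### 3d. Jucys–Murphy elements

For $1\le j\le n$ let
$$X_j=q^{j-1}C_{1,j}C_{1,j}^*=q^{j-1}\,T_{j-1}\cdots T_1T_1\cdots T_{j-1}.$$
Then $X_j\ge0$. Since $C_{1,b}=C_{a,b}C_{1,a}$,
$$X_b=q^{b-a}\,C_{a,b}X_aC_{a,b}^*\qquad\text{for }a\le b.\tag{3.8}$$

**Lemma 3.9.** *The $X_j$ commute with one another. Every symmetric polynomial in $X_a,\ldots,X_b$ commutes with $T_a,\ldots,T_{b-1}$.*

*Proof.* The element $T_i$ commutes with $X_j$ when $j\ne i,i+1$. This is clear for $j<i$. For $j\ge i+2$, (3.3) and its adjoint give
$$T_iC_{1,j}C_{1,j}^*=C_{1,j}T_{i+1}C_{1,j}^*=C_{1,j}C_{1,j}^*T_i.$$
As $X_1,\ldots,X_{j-1}$ involve only $T_1,\ldots,T_{j-2}$, they commute with $X_j$.

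From $X_{i+1}=qT_iX_iT_i$ and (3.2),
$$T_i(X_i+X_{i+1})=T_iX_i+X_iT_i+(q-1)T_iX_iT_i,\qquad T_i(X_iX_{i+1})=qT_iX_iT_iX_iT_i.$$
Both right sides are self-adjoint, and two self-adjoint elements with self-adjoint product commute. So $T_i$ commutes with $X_i+X_{i+1}$ and with $X_iX_{i+1}$. A polynomial symmetric in $X_i$ and $X_{i+1}$ is a polynomial in these two elements and the remaining $X_j$. ∎

## 4. Traces of systematic scans

This section bounds the traces of the powers of
$$J=T_{n-1}\cdots T_1T_1\cdots T_{n-1}=\theta^{n-1}X_n.\tag{4.1}$$
Fix a positive trace $t$ and an integer $m\ge1$. Let $h_m$ be the complete symmetric polynomial, that is, the sum of all monomials of degree $m$ in its arguments, with $h_0=1$. For $1\le a\le b\le n$ define
$$F(a,b)=t\big(h_m(X_a,\ldots,X_b)\,P_{a,b}\big).$$
The quantity we want is $F(n,n)=t(X_n^m)$. The following lemma is the main step.

**Lemma 4.2.** *For $1\le a<b\le n$,*
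$$F(a+1,b)\le F(a,b-1)+(1-\theta^{b-a})\,F(a,b).$$

*Proof.* Let $k,C,P,Q$ be as in Lemma 3.7, and put
$$h=h_m(X_a,\ldots,X_b),\qquad g=h_{m-1}(X_a,\ldots,X_b).$$
Both commute with $C$, by Lemma 3.9. Removing from $h$ the monomials that contain $X_a$, or those that contain $X_b$, gives
$$h_m(X_{a+1},\ldots,X_b)=h-gX_a,\qquad h_m(X_a,\ldots,X_{b-1})=h-gX_b.$$
Note that $gX_a\ge0$ and $h-gX_b\ge0$, since each is a sum of products of the commuting elements $X_j\ge0$.

We have $P_{a,b-1}=CPC^{-1}$, and $C^{-1}X_bC=q^kX_aC^*C$ by (3.8). Since $t$ is a trace,
$$F(a+1,b)=t\big((h-gX_a)P\big),\qquad F(a,b-1)=t\big((h-q^kgX_aC^*C)P\big).$$
Subtract, and apply Lemma 3.7 and then (3.4):
$$\begin{aligned}
F(a+1,b)-F(a,b-1)&=t\big(gX_a(q^kC^*C-1)P\big)\\
&=(q^k-1)\,t(gX_aQ)-(1-\theta)\,t\big(gX_a(P-Q)\big)\\
&\le(q^k-1)\,t(gX_aQ).
\end{aligned}$$
By (3.6), $C^*QC=Q$. So (3.8), and (3.4) applied to $h-gX_b$, give
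$$q^k\,t(gX_aQ)=q^k\,t(gCX_aC^*Q)=t(gX_bQ)\le t(hQ)=F(a,b).$$
The lemma follows from the last two displays. ∎

Iterating the lemma moves every interval to the left end, where $F$ is explicit.

**Proposition 4.3.** *For every positive trace $t$ and every $m\ge1$,*
$$t(J^m)\le\sum_{j=0}^{n-1}\binom{n-1}{j}\theta^{mj}\,t(P_{1,n-j}).$$

*Proof.* Put $f(a,b)=F(a,b)\prod_{i=1}^{b-a}(1-\theta^i)$. Lemma 4.2 becomes
$$f(a+1,b)\le f(a,b-1)+f(a,b).$$
By induction on $a$ and Pascal's rule,
$$f(a,b)\le\sum_{j=0}^{a-1}\binom{a-1}{j}f(1,b-j).\tag{4.4}$$
By (3.6), $X_jP_{1,b}=q^{j-1}P_{1,b}$ for $j\le b$. Hence $F(1,b)=h_m(1,q,\ldots,q^{b-1})\,t(P_{1,b})$. Summing geometric series gives
$$h_m(1,q,\ldots,q^{b-1})=q^{m(b-1)}\sum_{\substack{e_1,\ldots,e_{b-1}\ge0\\ e_1+\cdots+e_{b-1}\le m}}\ \prod_{i=1}^{b-1}\theta^{ie_i}\ \le\ q^{m(b-1)}\prod_{i=1}^{b-1}\frac1{1-\theta^i}.$$
Since $t(P_{1,b})\ge0$, we get $f(1,b)\le q^{m(b-1)}t(P_{1,b})$. Now take $a=b=n$ in (4.4) and use $f(n,n)=q^{m(n-1)}t(J^m)$. ∎

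## 5. Rates of convergence

This section proves the two parts of Theorem 1.3 and then deduces Theorem 1.2.

### 5a. The upper bound

*Proof of Theorem 1.3(a).* Let $w_0$ be the reversal $i\mapsto n+1-i$. The automorphism $w\mapsto w_0ww_0$ preserves length and exchanges $s_i$ with $s_{n-i}$. So the distances are unchanged if we scan in the order $s_{n-1},\ldots,s_1,s_1,\ldots,s_{n-1}$. For this order, (3.1) and (4.1) give $\sum_wK_1^\ell(w)T_w=J^\ell$. Since $J^*=J$,
$$\sum_w\frac{K_1^\ell(w)^2}{\pi(w)}=[n]!\,\langle J^\ell,J^\ell\rangle=[n]!\,\tau(J^{2\ell}).$$
By definition $\tau(P_{1,b})=1/[b]!$, and clearly $[n]!/[n-j]!\le[n]^j$. Proposition 4.3 therefore gives
$$[n]!\,\tau(J^{2\ell})\le\sum_{j=0}^{n-1}\binom{n-1}{j}\theta^{2\ell j}[n]^j=\left(1+[n]\theta^{2\ell}\right)^{n-1}.$$
Now apply (2.1). ∎

### 5b. The lower bound

*Proof of Theorem 1.3(b).* Use the original order $s_1,\ldots,s_{n-1},s_{n-1},\ldots,s_1$. View $w$ as a deck with card $j$ in position $w(j)$, so that $s_i$ exchanges the cards in positions $i$ and $i+1$. Let $k=\lfloor n/2\rfloor$. Call positions $1,\ldots,k$ the *top*, call cards $1,\ldots,k$ *low*, and call the other cards *high*.

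During a scan, only the two steps at $s_k$ can change the set of cards in the top. These two steps, and the steps between them, do not touch positions $1,\ldots,k-1$. So a complete scan replaces at most one card of the top. Hence $K_1^\ell(A)=1$, where $A$ is the set of decks with at least $k-\ell$ low cards in the top.

A deck with $d$ low cards in the top has $n-2k+d\ge d$ high cards outside the top. These form at least $d^2$ pairs that are not inversions. So for $w\in A$,
$$\pi(w)\le\frac{\pi(w)}{\pi(w_0)}=\theta^{\binom n2-|w|}\le\theta^{(k-\ell)^2}.$$
Thus $K_1^\ell(A)-\pi(A)\ge1-n!\,\theta^{(k-\ell)^2}$. ∎

### 5c. The theorem of Diaconis and Ram

*Proof of Theorem 1.2.* Let $\theta<1$ and $\ell=n/2-(\log n)/(\log\theta)+c$. Then $\theta^{2\ell}=\theta^{n+2c}/n^2$ and $[n]\le n\theta^{1-n}$, so $(n-1)[n]\theta^{2\ell}\le\theta^{2c+1}$. Theorem 1.3(a) and $1+x\le e^x$ give
$$\|K_1^\ell-\pi\|_{TV}^2\le\tfrac14\left(e^{\theta^{2c+1}}-1\right),$$
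which implies the first assertion.

If $\theta<1$ is fixed and $\ell\le n/4$, then Theorem 1.3(b) gives
$$\|K_1^\ell-\pi\|_{TV}\ge1-n^n\,\theta^{(n-2)^2/16}\longrightarrow1.$$
If $\theta=1$, every move is accepted and each scan ends where it began. The distance is then $1-1/n!$, which also tends to $1$. ∎

**Remark 5.1.** Since $[n]\le q^n/(q-1)$, Theorem 1.3(a) with $\ell=\frac12(n+\log_qn+c)$ gives
$$\|K_1^\ell/\pi-1\|_2^2\le e^{\theta^c/(q-1)}-1.$$
This recovers the upper half of the $L^2$ cutoff proved for the scan in [AW].

**Remark 5.2.** Proposition 4.3 also handles typical starting states. Take $t=\operatorname{tr}$, the ordinary trace of an operator on $H$. The range of $P_{1,b}$ has one basis vector for each coset $W_{1,b}w$, so $\operatorname{tr}(P_{1,b})=n!/b!$. By reversibility,
$$\sum_x\pi(x)\|K_x^\ell/\pi-1\|_2^2=\operatorname{tr}(J^{2\ell})-1\le(1+n\theta^{2\ell})^{n-1}-1.$$
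For $\ell=-(\log n)/(\log\theta)+c$ this is at most $e^{\theta^{2c}}-1$, which implies [DR, Theorem 7.5(b′)].

## References

[AW] S. Arfaee and B. Wong, *Cutoff for $q$-deformed classical card shuffles in the type A Iwahori–Hecke algebra*, arXiv:2609.13570 (2026).

[BBHM] I. Benjamini, N. Berger, C. Hoffman and E. Mossel, *Mixing times of the biased card shuffling and the asymmetric exclusion process*, Trans. Amer. Math. Soc. **357** (2005), 3013–3029.

[CR] J. Campion Loth and A. Rattan, *Centrality of star and monotone factorisations*, arXiv:2403.08354 (2024).

[DJ] R. Dipper and G. James, *Blocks and idempotents of Hecke algebras of general linear groups*, Proc. London Math. Soc. (3) **54** (1987), 57–82.

[DR] P. Diaconis and A. Ram, *Analysis of systematic scan Metropolis algorithms using Iwahori–Hecke algebra techniques*, Michigan Math. J. **48** (2000), 157–190; arXiv:math/0401318.

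[Fe] V. Féray, *On complete functions in Jucys–Murphy elements*, arXiv:1009.0144 (2010).

[GJ] I. P. Goulden and D. M. Jackson, *Transitive powers of Young–Jucys–Murphy elements are central*, J. Algebra **321** (2009), 1826–1835.

[Hu] J. Humphreys, *Reflection groups and Coxeter groups*, Cambridge University Press, 1990.

[Ju] A.-A. A. Jucys, *Symmetric polynomials and the center of the symmetric group ring*, Rep. Math. Phys. **5** (1974), 107–112.

[La] M. Lassalle, *Class expansion of some symmetric functions in Jucys–Murphy elements*, arXiv:1005.2346 (2010).

[LL] C. Labbé and H. Lacoin, *Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling*, Ann. Probab. **47** (2019), 1541–1586.

[Mu] G. E. Murphy, *A new construction of Young's seminormal representation of the symmetric groups*, J. Algebra **69** (1981), 287–297.
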